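# Fusion Rules and Exact Bridge Relations in Hydrodynamic Turbulence without the Universality Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fusion rules and bridge relations of L'vov and Procaccia were obtained from two assumptions: scale invariance of the many-point correlation functions, and universality of the small-scale exponents with respect to the large-scale motion. We show that the second assumption can be dropped. For a stationary ensemble stirred by a smooth white-in-time force, scale invariance up to constant factors implies the fusion exponents of absolute velocity differences, for any number of nested scales. We then show that if the volume-averaged energy flux has a bounded moment of order $s>1$, the inviscid dissipation is a function of the instantaneous velocity field. Together with scale invariance this gives the equal-time bridge relations $\mu_n^{(p)}=p-\zeta_{n+3p}$ as two-sided estimates, for all real $0<p<s$. In particular, in isotropic turbulence whose flux correlation stays bounded at separated points, the dissipation correlation lies between two constant multiples of $R^{\zeta_6-2}$. Explicit examples show which hypotheses the fusion rules cannot do without.

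## I. INTRODUCTION

L'vov and Procaccia [1,2] built a nonperturbative theory of turbulence on the behavior of correlation functions when some of their coordinates coalesce. The aim of this paper is to prove the main scaling relations of that theory without one of its two basic assumptions.

The objects of interest are the velocity differences $w(x,x')=u(x')-u(x)$ and the dissipation rate $\epsilon(x)$. In the inertial interval one writes
$$S_n(R)=\langle|w(0,R)|^n\rangle\propto R^{\zeta_n},\qquad \langle\epsilon(0)\epsilon(R)\rangle\propto R^{-\mu}.\tag{1.1}$$
The fusion rule states that for $r\ll R$
$$\langle |w(0,r)|^p\,|w(0,R)|^{n-p}\rangle\sim (r/R)^{\zeta_p}R^{\zeta_n}.\tag{1.2}$$
The bridge relations state that $p$ dissipation fields and $n$ velocity differences, taken at equal times and at separations of order $R$, have a correlation proportional to $R^{-\mu_n^{(p)}}$, with
$$\mu_n^{(p)}=p-\zeta_{n+3p},\qquad\text{in particular}\quad \mu=2-\zeta_6 .\tag{1.3}$$

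Every derivation of (1.2) known to us postulates that the small scales forget the large ones. The postulate may be universality of conditional averages [1–3], an operator product expansion [4], independence of cascade multipliers [5], or a Markov property in scale [6]. The theory of hidden scale invariance [7] makes a related assumption, that of convergence to a dominant Perron–Frobenius mode. The derivation of (1.3) in [1] uses the fusion rules. It also estimates each side of a balance equation by a typical term, and so presumes that no cancellation occurs.

The rigorous results in the direction of (1.3) are of a different kind. Duchon and Robert [8] and Eyink [9] identified the inviscid dissipation with the limit of a cubic flux, as a distribution in space *and time*. Eyink [10] bounded the moments of the flux by structure functions. De Rosa and Isett [11], and De Rosa, Drivas, Inversi and Isett [12], bounded the concentration of the dissipation in space-time in terms of the regularity of the velocity. These bounds need no scale invariance, but they are one-sided, and they do not define the dissipation at a fixed time.

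The main results of this paper are the following.

1. *Fusion rules from scale invariance alone.* The equation of motion makes it very unlikely that large-scale velocity differences are small. With this fact, scale invariance gives the exponents in (1.2) for any number of nested scales, Eq. (2.7).

2. *The dissipation at a fixed time.* If the averaged flux has a bounded moment, the dissipation is determined by the velocity field at the same instant. Its equal-time correlations obey an exact many-point law, Eq. (3.6).

3. *Two-sided bridge relations.* Scale invariance then gives (1.3) for real orders, with matching upper and lower bounds, Eqs. (4.1) and (4.4). No fusion rule is used, and the absence of cancellation is proved.

Like those of [1], these results are conditional. We assume that the ensemble exists and is scale invariant, and we do not compute $\zeta_n$. Section II treats the fusion rules, Section III the energy balance, and Section IV the bridge relations. Section V summarizes what is and is not shown, and Appendix A tests the hypotheses on examples.

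## II. FUSION RULES FOR THE INERTIAL INTERVAL

### A. The ensemble

We work in the inviscid limit. The velocity and the pressure $\pi$ solve, in the weak sense on $\mathbb R^3$,
$$du+[\nabla\cdot(u\otimes u)+\nabla\pi]\,dt=dW,\qquad \nabla\cdot u=0 .\tag{2.1}$$
Here $W$ is a solenoidal Wiener process with a smooth covariance $tQ(x-y)$, whose increments are independent of the past of $u$. The mean energy input is $\bar\epsilon=\frac12\operatorname{tr}Q(0)>0$.

The ensemble is homogeneous and stationary. This means that space-time translations preserve the probability measure and act continuously on the spaces $L^m$ of random variables, $m<\infty$. We assume that all moments of $u$ are finite and that $\langle\pi^2\rangle<\infty$. Isotropy is assumed only in Section IV B.

Let $B_\rho$ be the open ball of radius $\rho$ about the origin, and let $B=B_1$. The unit of length is the upper end of the scaling range, and it may be any fixed fraction of the forcing scale. We take the force to be nondegenerate:
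$$\iint\psi(x)\cdot Q(x-y)\psi(y)\,dx\,dy>0\tag{2.2}$$
for every nonzero smooth solenoidal $\psi$ supported in $B$. Since $\hat\psi$ is analytic, (2.2) holds as soon as both transverse polarizations are forced on some open set of wave vectors. A force confined to small wave numbers is therefore allowed.

### B. Correlation functions and scale invariance

For a functional $\Phi$ of the velocity at time zero we put $\Phi_\lambda[u]=\Phi[u(\lambda\,\cdot)]$. We use three kinds of functionals, always with points in $B$.

- A *monomial* of degree $n$ is $Z=\prod_i|w(x_i,x_i')|^{a_i}$, with $a_i>0$ and $\sum a_i=n$.
- A *smeared monomial* is a monomial in which each $x_i'$ is averaged uniformly over a ball $U_i\subset B$. The balls may be arbitrarily small.
- A *polynomial* of degree $m$ is an integral of products of $m$ components of velocity differences against a finite signed measure.

We write $A\asymp A'$ if $A'/C\le A\le CA'$ with $C$ independent of the scales. Our basic assumption is the following.

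**(SI) Scale invariance.** For every $n>0$ there are constants $\zeta_n$ and $C_n$ such that
$$C_n^{-1}\lambda^{\zeta_n}\langle\Phi\rangle\le\langle\Phi_\lambda\rangle\le C_n\lambda^{\zeta_n}\langle\Phi\rangle,\qquad 0<\lambda\le1,\tag{2.3}$$
whenever $\Phi=\prod_i|P_i|^{a_i}$, with polynomials $P_i$, $a_i>0$ and $\sum a_i\deg P_i=n$.

Monomials are of this form, and (2.3) passes to their averages. In Section II we use (SI) only for monomials.

When all $a_i$ are even integers, $\langle\Phi\rangle$ is a linear combination of values of the $n$-point correlation function. Assumption 1 of [1] then gives (2.3) with $C_n=1$. For other $a_i$, (2.3) extends that assumption to absolute values, as is customary for $S_n$. We allow constant factors, but they must not depend on the configuration.

### C. Large-scale velocity differences are rarely small

The equation of motion enters the fusion rules through one fact.

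**Negative moments.** *Every smeared monomial $X$ satisfies*
$$\langle X^m\rangle<\infty\quad\text{for all real } m.\tag{2.4}$$

The proof uses the short-time Gaussian approximation of Fournier and Printems [13], which Debussche and Romito [14] applied to the Navier–Stokes equations.

Positive moments are finite by assumption. For the negative ones, fix a ball $U\subset B$ and a point $x$, and let $M_a$ be the average of $|w(x,y)|^a$ over $y\in U$. Choose $N$ linearly independent smooth solenoidal fields $\psi_j$ supported in $U$, and put $y_j(t)=\int u(t)\cdot\psi_j$. Each $\psi_j$ has zero integral, because its components are the divergences of $x_\alpha\psi_j$. We may therefore subtract $u(x)$ from $u$, which gives $|y(0)|\le CM_1$.

The pressure drops out of the equation for $y$:
$$y(0)=y(-h)+g+\int_{-h}^0 b\,dt,\qquad b_j=\int u\otimes u:\nabla\psi_j .$$
The vector $g$ is Gaussian and independent of $y(-h)$. Its covariance is $h\Gamma$, and $\Gamma$ is positive definite by (2.2). The drift $b$ is stationary and has moments of all orders. Hence
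$$\mathbb P(|y(0)|\le\delta)\le\mathbb P(|y(-h)+g|\le2\delta)+\mathbb P\Big(\Big|\int_{-h}^0 b\,dt\Big|>\delta\Big)\le C\Big(\frac{\delta}{\sqrt h}\Big)^N+C\Big(\frac h\delta\Big)^N .$$
With $h=\delta^{4/3}$ the bound is $C\delta^{N/3}$. Since $N$ is arbitrary, $M_1$ has all negative moments.

For $a\ge1$ we have $M_a\ge M_1^a$. For $a<1$, Hölder's inequality gives $M_a\ge M_1^{2-a}/M_2^{1-a}$. Thus every $M_a$ has all negative moments, and so does any product of such factors. This proves (2.4).

In particular $X>0$ almost surely. Since $\langle X_\lambda\rangle$ is bounded, (2.3) shows that $\zeta_n\ge0$.

### D. Fusion of velocity differences on nested scales

Let $X>0$ have moments of all real orders, and let $Y\ge0$ satisfy $\langle Y^2\rangle\le C_0$. For $0<\theta<1$, Hölder's inequality gives
$$\langle YX\rangle\le\langle Y\rangle^{1-\theta}\langle YX^{1/\theta}\rangle^\theta,\qquad \langle Y\rangle\le\langle YX\rangle^{1-\theta}\langle YX^{1-1/\theta}\rangle^\theta .$$
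The last factor in each inequality is bounded by the Schwarz inequality. Therefore
$$C^{-1}\langle Y\rangle^{1/(1-\theta)}\le\langle YX\rangle\le C\langle Y\rangle^{1-\theta},\tag{2.5}$$
where $C$ depends only on $\theta$, $X$ and $C_0$.

Take $Y=Z_r$, with $Z$ a monomial of degree $p$ and $\langle Z\rangle>0$. Since $\theta$ is arbitrary,
$$\langle Z_rX\rangle=r^{\zeta_p+o(1)}\qquad(r\to0).\tag{2.6}$$
Thus weighting the ensemble by large-scale velocity differences cannot change a small-scale exponent. This is the part of universality that the fusion exponents require.

**Fusion rule.** *Assume (SI) for monomials. Let $Z$ be as above, let $X^{(1)},\dots,X^{(k)}$ be smeared monomials of degrees $q_1,\dots,q_k$, and put $n_j=p+q_1+\dots+q_j$. For every $\delta>0$ there is a constant $C$ such that, for all $0<r_0\le r_1\le\dots\le r_k\le1$,*
$$\frac1C\Big(\frac{r_0}{r_k}\Big)^{\delta}\le\frac{\big\langle Z_{r_0}X^{(1)}_{r_1}\cdots X^{(k)}_{r_k}\big\rangle}{r_k^{\zeta_{n_k}}\prod_{j=0}^{k-1}(r_j/r_{j+1})^{\zeta_{n_j}}}\le C\Big(\frac{r_k}{r_0}\Big)^{\delta}.\tag{2.7}$$

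For $k=1$ this is (1.2). The proof is by induction, and the case $k=0$ is (SI).

Put $\rho_j=r_j/r_k$ and $Y=Z_{\rho_0}X^{(1)}_{\rho_1}\cdots X^{(k-1)}_{\rho_{k-1}}$. The product $YX^{(k)}$ is an average of monomials of degree $n_k$ with points in $B$. By (SI), the numerator in (2.7) is $\asymp r_k^{\zeta_{n_k}}\langle YX^{(k)}\rangle$.

Let $H=\prod_{j<k}(\rho_j/\rho_{j+1})^{\zeta_{n_j}}$. The induction hypothesis gives, for any $\delta'>0$,
$$C^{-1}\rho_0^{\delta'}H\le\langle Y\rangle\le C\rho_0^{-\delta'}H .$$
Moreover $\rho_0^{\zeta_*}\le H\le1$, where $\zeta_*=\max_j\zeta_{n_j}$. The moment $\langle Y^2\rangle$ is bounded by moments of $u$, uniformly in the scales. By (2.4) we may apply (2.5) with $X=X^{(k)}$:
$$C^{-1}H\rho_0^{(\delta'+\theta\zeta_*)/(1-\theta)}\le\langle YX^{(k)}\rangle\le CH\rho_0^{-\delta'-\theta\zeta_*}.$$
Taking $\delta'$ and $\theta$ small proves (2.7).

The upper bound uses no negative moments. It therefore holds without smearing, and it bounds the signed tensor correlation functions as well.

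There is also a converse. The denominator in (2.7) is homogeneous of degree $\zeta_{n_k}$. So (2.7) implies scale invariance of these correlation functions up to a factor $(r_k/r_0)^\delta$, and the proof tolerates such a factor in the hypothesis. To this accuracy, *the nested fusion rules are equivalent to scale invariance*.

### E. Fusion of two groups

Reference [1] also gives a rule for two groups of points that coalesce at different places. This rule needs an additional input, as Appendix A 2 shows. A sufficient one is the following.

**(DC) Decorrelation at the outer scale.** For every $n$ and $d>0$, one has $\langle ZZ'\rangle\asymp\langle Z\rangle\langle Z'\rangle$, uniformly over monomials of total degree $n$ whose point sets are at distance at least $d$.

Let $Z$ and $Z'$ be monomials of degrees $p$ and $q$ with nonzero means. Let $|e|=1/2$ and $r\le R/8$, and denote by $Z'_r(Re)$ the translate of $Z'_r$ by $Re$. Applying (SI), then (DC), then (SI) again, we find
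$$\langle Z_rZ'_r(Re)\rangle\asymp R^{\zeta_{p+q}}\langle Z_{r/R}Z'_{r/R}(e)\rangle\asymp R^{\zeta_{p+q}}(r/R)^{\zeta_p+\zeta_q}.\tag{2.8}$$
Further large-scale factors can be inserted by means of (2.5). Matching at the outer scale in this way is an idea of Cates and Deutsch [15].

## III. THE BALANCE EQUATION AT A FIXED TIME

### A. Derivation of the balance equation

We use the standard coarse-grained energy balance [10,16]. Let $G\ge0$ be a smooth even function of unit integral supported in $B$. For a field, an overbar denotes convolution with $r^{-3}G(\cdot/r)$. The subgrid stress and the energy flux are
$$\tau=\overline{u\otimes u}-\bar u\otimes\bar u,\qquad \Pi_r=-\nabla\bar u:\tau .$$
Both $\nabla\bar u(x)$ and $\tau(x)$ are unchanged when $u(x)$ is subtracted from $u$. Hence $\Pi_r(x)$ is a cubic polynomial in the differences $w(x,x+y)$ with $|y|\le r$. By Hölder's inequality,
$$|\Pi_r(x)|\le C\sigma_r(x),\qquad \sigma_r(x)=\frac1{r|B_r|}\int_{B_r}|w(x,x+y)|^3dy .\tag{3.1}$$

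Write $\Pi_r(\varphi)=\int\varphi\,\Pi_r\,dx$ and $\varphi_\lambda(x)=\lambda^{-3}\varphi(x/\lambda)$. If $\varphi$ is supported in $B_{1/2}$ and $r\le1/2$, then $\Pi_r(\varphi)$ is a polynomial in the sense of Section II B. A change of variables gives
$$[\Pi_r(\varphi)]_\lambda=\lambda\,\Pi_{\lambda r}(\varphi_\lambda).\tag{3.2}$$

For each $x$, the filtered velocity $\bar u(x,t)$ is an Itô process. We apply Itô's formula to $|\bar u|^2/2$ and integrate against smooth compactly supported functions $\varphi(x)$ and $\chi(t)$:
$$\int\chi\,\Pi_r(\varphi,t)\,dt=\iint\Big[\tfrac12|\bar u|^2\varphi\chi'+\chi J_r\cdot\nabla\varphi+\bar\epsilon_r\varphi\chi\Big]dx\,dt+\iint\chi\varphi\,\bar u\cdot d\bar W\,dx .\tag{3.3}$$
Here $J_r=(\frac12|\bar u|^2+\bar\pi)\bar u+\tau\bar u$, and $\bar\epsilon_r$ is the energy input of the filtered force.

As $r\to0$, we have $\bar u\to u$ and $\tau\to0$ in every $L^m$, $\bar\pi\to\pi$ in $L^2$, and $\bar\epsilon_r\to\bar\epsilon$. The stochastic integral converges by the Itô isometry. Therefore
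$$\int\chi\,\Pi_r(\varphi,t)\,dt\to D(\varphi,\chi)\quad\text{in }L^1,\qquad \langle D(\varphi,\chi)\rangle=\bar\epsilon\int\varphi\int\chi,\tag{3.4}$$
where $D(\varphi,\chi)$ is the right side of (3.3) without filtering.

The distribution $D$ is the Duchon–Robert dissipation. For a strong limit of smooth Navier–Stokes flows it is the limit of $\nu|\nabla u|^2$ [8]. We accordingly assume $D\ge0$.

### B. The dissipation as a function of the velocity field

So far $D$ exists only after averaging in time, whereas (1.3) concerns equal times. We close this gap with the following condition, for some $s>1$.

**(BF$_s$) Bounded flux.** For every smooth $\varphi$ supported in $B_{1/2}$, the moment $\langle|\Pi_r(\varphi)|^s\rangle$ is bounded as $r\to0$.

This condition concerns averages over a fixed volume and involves no exponent. Section III C gives criteria for it.

**Instantaneous dissipation.** *Under (BF$_s$) there is a random variable $\epsilon(\varphi)\in L^s$, measurable with respect to $u(\cdot,0)$, such that*
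$$\Pi_r(\varphi)\rightharpoonup\epsilon(\varphi)\ \text{ weakly in }L^s,\qquad D(\varphi,\chi)=\int\chi(t)\,\epsilon(\varphi,t)\,dt .\tag{3.5}$$
*Here $\epsilon(\varphi,t)$ is the time translate of $\epsilon(\varphi)$. One has $\langle\epsilon(\varphi)\rangle=\bar\epsilon\int\varphi$, and $\epsilon(\varphi)\ge0$ for $\varphi\ge0$.*

To prove this, let $T_t$ be the time shift on $L^s$, and let $A_\chi=\int\chi(t)T_t\,dt$. Since $L^s$ is reflexive, every sequence $r\to0$ has a subsequence along which $\Pi_r(\varphi)$ converges weakly to some $E$. The operator $A_\chi$ is bounded, so $A_\chi\Pi_r(\varphi)\rightharpoonup A_\chi E$. Comparison with (3.4) gives $A_\chi E=D(\varphi,\chi)$.

Now let $\chi\ge0$ tend to a delta function. By continuity of $T_t$, we have $A_\chi E\to E$ in $L^s$. Thus $E$ is the strong limit of $D(\varphi,\chi)$. It does not depend on the subsequence, and it has the stated mean and sign. Finally, the functions of $u(\cdot,0)$ form a closed subspace of $L^s$, which is therefore weakly closed and contains $E$.

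A consequence is an exact many-point law. Let $p<s$ be a positive integer, and let $O$ be any random variable with all moments finite. Then
$$\langle\epsilon(\varphi_1)\cdots\epsilon(\varphi_p)\,O\rangle=\lim_{r_1\to0}\cdots\lim_{r_p\to0}\langle\Pi_{r_1}(\varphi_1)\cdots\Pi_{r_p}(\varphi_p)\,O\rangle .\tag{3.6}$$
The same holds for $p=s$ and $O=1$. Indeed, at each step the product of the other factors lies in $L^{s/(s-1)}$, by Hölder's inequality, and (3.5) applies.

For $p=1$ and $O=1$, Eq. (3.6) is Kolmogorov's law of constant flux. For $p=2$ it expresses the equal-time dissipation correlation through the sixth-order velocity correlation. The limits must be taken one after another, since the convergence in (3.5) is only weak.

### C. Boundedness of the flux

Scale invariance reduces (BF$_s$) to a condition at macroscopic separations.

**Criteria.** *Assume (SI).*

*(i) Suppose that for every $d>0$ the correlation $\langle\Pi_r(x)\Pi_r(y)\rangle$ is bounded on $d\le|x-y|\le1$, $r\le d/4$. Then (BF$_2$) holds.*

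*(ii) If $\zeta_3=1$ and the upper bound in (DC) holds, then (BF$_s$) holds for every $s$.*

Condition (i) is weaker than the two-group rule used in [1]. By (3.1), it follows from the upper bound in (2.8) with $p=q=3$ and $\zeta_3=1$, at fixed $R$.

For both proofs, fix a small $\lambda$ and divide $B_{1/2}$ by a grid into $O(\lambda^{-3})$ cubes of side $\lambda/2$. Each cube fits in a translate of $B_{\lambda/2}$. Cubes that do not touch are at distance at least $\lambda/2$. For $r\ge\lambda/8$ the quantities below are bounded by moments of $u$, so let $r<\lambda/8$.

(i) Let $I(r)$ be the supremum of $\langle\Pi_r(\varphi)^2\rangle$ over measurable $\varphi$ supported in $B_{1/2}$ with $|\varphi|\le1$. After a translation, the restriction of $\varphi$ to one cube has the form $\lambda^3\tilde\varphi_\lambda$, with $\tilde\varphi$ in the same class. By (3.2) and (SI), the flux through this piece has mean square at most $C\lambda^{4+\zeta_6}I(r/\lambda)$.

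There are $O(\lambda^{-3})$ pairs of equal or touching cubes, and we estimate these by the Schwarz inequality. The other pairs are bounded by hypothesis. Thus
$$I(r)\le C\lambda^{1+\zeta_6}I(r/\lambda)+C_\lambda ,$$
with $C$ independent of $\lambda$. Choose $\lambda$ so that the coefficient is at most $1/2$. Iteration shows that $I$ is bounded.

(ii) By (3.1) it suffices to bound $I_k(r)=\langle(\int_{B_{1/2}}\sigma_r)^k\rangle$ for all integers $k$. By (SI), $I_1\le Cr^{\zeta_3-1}=C$.

For $k\ge2$, expand $I_k$ as a sum over $k$-tuples of cubes. The function $\sigma_r$ scales as in (3.2). By (SI) and Hölder's inequality, each term is at most $C\lambda^{2k+\zeta_{3k}}I_k(r/\lambda)$. We use this bound for the tuples that form a connected cluster, of which there are $O(\lambda^{-3})$.

Every other tuple splits into two groups whose velocity differences involve point sets at distance at least $\lambda/4$. To these we apply (DC). The result is
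$$I_k(r)\le C\lambda^{2k-3+\zeta_{3k}}I_k(r/\lambda)+C_\lambda\sum_{j=1}^{k-1}I_j(r)I_{k-j}(r).$$
The exponent of $\lambda$ is at least $1$. Induction on $k$ and the same iteration complete the proof.

## IV. EXACT BRIDGE RELATIONS

### A. Correlations of arbitrary order

**Bridge relations.** *Assume (SI) and (BF$_s$). Let $\varphi_1,\dots,\varphi_k\ge0$ be smooth and supported in $B_{1/2}$. Let $b_i>0$ be real numbers with sum $p<s$. Let $O$ be a monomial or a smeared monomial of degree $n$, or let $O=1$ and $n=0$. Then for all $0<R\le1$,*
$$\Big\langle O_R\prod_i\epsilon(\varphi_{i,R})^{b_i}\Big\rangle\asymp R^{\zeta_{n+3p}-p}\,\Big\langle O\prod_i\epsilon(\varphi_i)^{b_i}\Big\rangle ,\tag{4.1}$$
*with the constant $C_{n+3p}$ of (2.3). For $O=1$ one may also take $p=s$.*

We cannot simply let $r\to0$ in (SI), because weak convergence does not preserve moments. We first make the convergence strong.

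Fix $R$ and a sequence $r_j\to0$. By (3.5), the vector with the $2k$ components $\Pi_{r_j}(\varphi_i)$ and $\Pi_{Rr_j}(\varphi_{i,R})$ converges weakly in $(L^s)^{2k}$. By Mazur's lemma, a sequence of finite convex combinations of these vectors converges strongly to the same limit. Let $c_{mj}$ be their coefficients, and put
$$P_i^{(m)}=\sum_jc_{mj}\,\Pi_{r_j}(\varphi_i).$$
Each $P_i^{(m)}$ is a cubic polynomial. The coefficients are the same for all components, so (3.2) gives
$$P_i^{(m)}\to\epsilon(\varphi_i),\qquad [P_i^{(m)}]_R\to R\,\epsilon(\varphi_{i,R})\qquad\text{strongly in }L^s .\tag{4.2}$$

Apply (SI) to $\Phi=O\prod_i|P_i^{(m)}|^{b_i}$. Its degree is $n+3p$, so the constant does not depend on $m$. By (4.2) and Hölder's inequality, the products of the powers converge in $L^{s/p}$ at both scales, while $O$ and $O_R$ have all moments. We may therefore pass to the limit. Dividing by $R^p$ gives (4.1).

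It remains to check that the amplitude on the right does not vanish. Take $k=1$ and $\int\varphi=1$. Then $\langle\epsilon(\varphi)\rangle=\bar\epsilon>0$, and a smeared monomial $X$ is almost surely positive by (2.4). Writing $\epsilon_R=\epsilon(\varphi_R)$, we obtain
$$\langle\epsilon_R^{\,p}\rangle\asymp R^{\zeta_{3p}-p},\qquad \langle\epsilon_R^{\,p}X_R\rangle\asymp R^{\zeta_{n+3p}-p},\qquad 0<p<s .\tag{4.3}$$
The first relation is the moment form of Kolmogorov's refined similarity hypothesis [17]. The second is (1.3), extended to real $p$ and $n$.

Setting $p=1$ in the first relation shows that $\zeta_3=1$ for the *absolute* third moment. The four-fifths law alone does not imply this [18].

If the tensor correlation functions are exactly homogeneous, as assumed in [1], then (3.2) and (3.6) show that the signed dissipation–velocity correlations are exactly homogeneous too, with degree $\zeta_{n+3p}-p$.

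### B. The exponent $\mu$

Assume (SI) and (BF$_2$); criterion (i) suffices for the latter. The map $\varphi\mapsto\epsilon(\varphi)$ is linear and positive, so it defines a homogeneous random measure. Its second moment is given by a positive measure $K$:
$$\langle\epsilon(\varphi)\epsilon(\psi)\rangle=\iint\varphi(x)\psi(x+z)\,dx\,K(dz).$$

**Dissipation correlation.** *If the ensemble is isotropic, $K$ has a density in $B_{1/2}$, and*
$$\langle\epsilon(0)\epsilon(z)\rangle\asymp|z|^{\zeta_6-2}\quad\text{for almost all } |z|<1/2.\qquad\textit{Hence }\ \mu=2-\zeta_6 .\tag{4.4}$$

Apply (4.1) to $\epsilon(\varphi)\epsilon(\psi)$ and let $\varphi$ tend to a delta function. The constant does not depend on the test functions, so
$$K(\lambda A)\asymp\lambda^{1+\zeta_6}K(A)\tag{4.5}$$
for all Borel sets $A\subset B_{1/2}$. Taking $A=\{0\}$ gives $K(\{0\})=0$. On the other hand, $K$ charges every neighborhood of the origin, since $\langle\epsilon_R^2\rangle\ge\bar\epsilon^2$.

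Let $\kappa$ be the image of the measure $|z|^{-1-\zeta_6}K(dz)$ under the map $t=\ln|z|$. It is a nonzero locally finite measure on $t<\ln\frac12$. Equation (4.5) says that $\kappa(A-h)\asymp\kappa(A)$ for all $h\ge0$. Averaging over $h\in[0,1]$ gives
$$\kappa(A)\asymp\int_0^1\kappa(A-h)\,dh=\int_A\kappa([t-1,t])\,dt .$$
Any two of the intervals $[t-1,t]$ are shifts of each other. They therefore have comparable measures, which are finite and nonzero. Thus $\kappa$ is comparable to Lebesgue measure, and by isotropy this is (4.4).

If $\zeta_6<2$, subtracting $\bar\epsilon^2$ to form the correlation of fluctuations does not change the law at small $|z|$.

The equality $K(\{0\})=0$ did not use isotropy. It means that the random measure $\epsilon$ has no atoms. So, with positive probability, its support in $B_{1/2}$ is infinite. For every integer $2\le p<s$ there are consequently $p$ test functions with disjoint supports for which the amplitude in (4.1), with $b_i=1$ and $O$ smeared, is positive. This is the geometry of separated points considered in [1].

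### C. Finite viscosity and the dissipative scaling functions

By the proof of (3.5), the quantity $\epsilon(\varphi)$ is what a probe records when $\nu\to0$ is taken first and its response time is then sent to zero.

One inequality survives without any time averaging. Suppose that $\epsilon^\nu=\nu|\nabla u^\nu|^2$, in stationary viscous ensembles, converges in law to $D$ when tested against $\varphi_R\chi$. Jensen's inequality in time and Fatou's lemma give $\liminf_\nu\langle\epsilon^\nu(\varphi_R)^p\rangle\ge\langle D(\varphi_R,\chi)^p\rangle$ for $p\ge1$ and $\chi\ge0$ of unit integral. Letting $\chi$ tend to a delta function, we obtain
$$\liminf_{\nu\to0}\langle\epsilon^\nu(\varphi_R)^p\rangle\ge cR^{\zeta_{3p}-p},\qquad 1\le p\le s .\tag{4.6}$$

In [1] the viscous length $\eta_n(R)$ is the value of $r$ at which two asymptotic forms meet. One is the inertial form $r^{\zeta_2}R^{\zeta_n-\zeta_2}$. The other is the viscous form $\nu^{-1}r^2\langle\epsilon_RX_R\rangle$, with $X$ of degree $n-2$. Equations (2.7) and (4.3) establish the exponents of both. Their intersection is
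$$\eta_n(R)=\nu^{1/(2-\zeta_2)}R^{x_n},\qquad x_n=\frac{\zeta_n-\zeta_{n+1}+\zeta_3-\zeta_2}{2-\zeta_2},$$
as found in [1]. That the actual crossover at finite $\nu$ occurs at this intersection remains a matching argument, and we do not claim to have proved it.

## V. SUMMARY AND CONCLUSIONS

The scaling relations of [1] do not require the universality hypothesis. For a randomly stirred ensemble, uniform scale invariance gives the nested fusion exponents. With one bound on the flux at the outer scale, it also gives the equal-time bridge relations, from above and from below.

Several questions remain open. Neither (SI) nor (BF$_s$) has been derived from the Navier–Stokes equations. The lower bound in (2.7) concerns absolute values, requires smearing of the large separations, and loses an arbitrarily small power. We have not treated the factorized tensor form of the fusion rules, or the cases governed by sign cancellations, such as the fusion of a single signed difference. At finite viscosity and strictly equal times we have only the lower bound (4.6).

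Equation (3.6) and criterion (i) involve only filtered velocity data at one instant. Both could be tested in simulations that resolve the dissipation field.

## APPENDIX A: SOME SPECIAL ENSEMBLES AND THEIR IMPLICATIONS

These examples test the hypotheses. They are not solutions of the forced equation (2.1).

### 1. Scale invariance is compatible with anomalous exponents

Let $f$ be a multifractal random walk of Bacry and Muzy [19], with integral scale at least $2$ and log-Poisson weights chosen so that all moments are finite. It has stationary increments. On an interval of length $2$, the increments of $f(\lambda\,\cdot)$ have the law of those of $f$ multiplied by an independent factor, whose $n$th moment is $\lambda^{\zeta_n}$. The function $\zeta_n$ is strictly concave.

The shear flow $u=e'f(e\cdot x)$, with a random orthonormal pair $e,e'$, therefore satisfies (2.3) for all $\Phi$ with $C_n=1$. It carries no energy flux.

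### 2. The two-group rule needs more than scale invariance

Let $v$ be a homogeneous, isotropic, solenoidal Gaussian field with spectrum in $1\le|k|\le2$. Let $v_j$ be independent copies of $v(2^j\cdot)$, and put $u=\sum_{j\ge0}A_jv_j$, with random amplitudes independent of the $v_j$. Given the amplitudes, a difference across a distance $r$ is Gaussian with variance comparable to
$$V(r)=\sum_jA_j^2\min(1,2^jr)^2 .$$
Hölder's inequality from above and Jensen's inequality for $\ln|w|$ from below then give
$$\Big\langle\prod_i|w(x_i,x_i')|^{a_i}\Big\rangle\asymp\Big\langle\prod_iV(|x_i-x_i'|)^{a_i/2}\Big\rangle ,\tag{A1}$$
with constants that depend only on the degree.

Take $A_j=m_1\cdots m_j$, with independent, identically distributed, nonconstant multipliers in $[2^{-1/2},2^{-1/4}]$ and $\langle m^3\rangle=1/2$. Then $V(r)\asymp A_j^2$ for $2^{-j}\asymp r$. Thus (SI) holds for monomials, with strictly concave exponents $\xi_n=-\log_2\langle m^n\rangle$ and $\xi_3=1$. The multipliers at small scales are independent of those at large scales.

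However, (A1) does not depend on where the differences are located. Two cubes of differences across a distance $r$, separated by $R$, have correlation $\asymp r^{\xi_6}$. The two-group rule would give $r^2R^{\xi_6-2}$, and $\xi_6<2$.

### 3. Uniformity in the configuration is needed

With probability $1/2$ take the previous field, and otherwise take $A_j=2^{-j/3}$. For each fixed configuration, a monomial scales with the exponent $\zeta_n=\min(\xi_n,n/3)$, but the constants depend on the configuration. In particular $\zeta_2=2/3<\xi_2$ and $\zeta_6=\xi_6<2$. By (A1),
$$\langle|w(0,r)|^2|w(0,R)|^4\rangle\asymp(r/R)^{2/3}R^2+(r/R)^{\xi_2}R^{\xi_6}.$$
For $r=R^2$, the ratio of this to the prediction (1.2) is $\asymp R^{2-\xi_6}+R^{\xi_2-2/3}$. This tends to zero as a power of $r/R$, so the fusion rule fails.

### 4. The negative moments are needed

Let $A_j=2^{-0.3j}$ for a single random index $j=J$, and $A_j=0$ otherwise, with $\mathbb P(J=j)\propto2^{-0.1j}$. Put $\zeta_n=0.1+0.3n$. For differences across distances $r_i$, the right side of (A1) is comparable to
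$$\sum_{j\ge0}2^{-j\zeta_n}\prod_i\min(1,2^jr_i)^{a_i}.$$
For $n\ge1$ we have $n>\zeta_n$, so extending the sum to all integers $j$ changes it by a bounded factor. The extended sum is homogeneous under dyadic dilations. Hence (SI) holds for all monomials of degree $n\ge1$.

For two squared differences across $r\le R$, the sum is dominated by $2^j\asymp1/r$ and is $\asymp r^{\zeta_4}$. This contradicts (1.2). In this ensemble the small eddies occur only when the large ones are absent, a possibility that the equation of motion excludes through (2.4).
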